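\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\LARGE\bf Sharp Limits on the Lightest\\[2mm] Higgs Boson of the NMSSM}
\bigskip\bigskip

{\bf Abstract}
\end{center}
We strengthen the upper bound on the lightest Higgs boson mass in the
next-to-minimal supersymmetric standard model. When CP is conserved, we find
the least upper bound over the soft terms at each value of the singlet vacuum
expectation value. When the Higgs potential has a CP-violating phase $\delta$,
the term $\lambda^2v^2\sin^22\beta$ in the usual bound is multiplied by
$1-\frac34\sin^2\delta$, and by $\cos^2\delta$ if the vacuum is the global
minimum. The only exception is a Higgs boson already lighter than an explicit
mass, which vanishes at large $\tan\beta$. This holds for all soft terms and
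singlet expectation values, and both coefficients are the best possible. The
bounds extend to the renormalisation-group improved potential and to the
one-loop top and stop corrections.
\end{titlepage}

Supersymmetry ties the self-couplings of the Higgs bosons to gauge and Yukawa
couplings, and so limits the mass of the lightest one however heavy the others
may be. With a Higgs boson observed at 125 GeV, such a limit becomes a test
which each region of parameter space must pass. In this letter we look for the
strongest form of this test in the next-to-minimal supersymmetric standard
model (NMSSM).

The Higgs fields of the NMSSM \cite{model} are two doublets and a singlet, with
\begin{equation}
W=h_tQt^cH_2+\lambda NH_1H_2-\frac k3N^3+\ldots .
\end{equation}
We choose phases so that the vacuum expectation values (VEVs)
$\langle H_i^0\rangle=v_i$ and $\langle N\rangle=x$ are positive, and write
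$v^2=v_1^2+v_2^2=(174\ {\rm GeV})^2$, $\tan\beta=v_2/v_1$ and $r=x/v$. One
physical phase $\delta=\arg(\lambda k^*)$ remains in the tree-level Higgs
sector. From now on $\lambda$ and $k$ denote moduli.

The standard bound is the diagonal element of the mass matrix along the doublet
VEVs,
\begin{equation}
m_h^2\le m_0^2=M_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta
+\mbox{radiative corrections}. \label{old}
\end{equation}
Elliott, King and White \cite{EKW} evaluated it by a renormalisation group (RG)
analysis with two light doublets and a light singlet. They took $k=0$ and the
largest $\lambda$ which stays perturbative up to the unification scale, and
obtained 145 GeV for $m_t=90$ GeV and 123 GeV for $m_t=180$ GeV. Stop mixing was
added in refs.~\cite{stop}. A numerical maximisation including the dominant
two-loop terms gave 139.9 GeV for $m_t=171.4$ GeV and 1 TeV squarks \cite{EH},
and later corrections are reviewed in ref.~\cite{review}. For the CP-violating
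model the same tree-level bound, independent of $\delta$, is given in
ref.~\cite{Ham}.

It is known that Eq.(\ref{old}) can be far from saturated. Approximate
diagonalisation shows that a lighter scalar appears at small $k$ \cite{MNZ}, and
an approximate sum rule relates the singlet scalar, pseudoscalar and singlino
masses \cite{DET}. The spectrum and the vacuum conditions at $\delta\ne0$ were
studied, largely numerically, in refs.~\cite{CPV}. Closest to our second result
is ref.~\cite{Bor}, where the exchange of the singlet pseudoscalar is found to
lower the Higgs quartic coupling in the limit $v\to0$, by an amount which depends
on the singlet masses. The tree-level, large-$r$ limit of our coefficient
$\frac34$ can be extracted from that term.

Here we shall derive inequalities from which all the soft terms of the Higgs
potential have been eliminated, with no expansion in $v/x$. We shall then show
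that they cannot be improved. The idea of bounding masses by quartic couplings
along chosen field directions, with or without a global minimum condition, comes
from refs.~\cite{LW}. We apply it to scalar and pseudoscalar directions together.

We start from the low energy potential of ref.~\cite{EKW}, with $\lambda_7$,
$m_4$ and $m_5$ allowed to be complex:
\begin{align}
V_0={}&\tfrac12\lambda_1|H_1|^4+\tfrac12\lambda_2|H_2|^4
+\lambda_{34}|H_1|^2|H_2|^2-\lambda_4|H_2^\dagger H_1|^2\nonumber\\
&+\lambda_5|N|^2|H_1|^2+\lambda_6|N|^2|H_2|^2+\lambda_8|N|^4
+m_1^2|H_1|^2+m_2^2|H_2|^2+m_3^2|N|^2\nonumber\\
&+\left(\lambda_7N^{*2}H_1H_2-m_4NH_1H_2-\tfrac13m_5N^3+{\rm h.c.}\right).
\label{V0}
\end{align}
Here $\lambda_{34}=\lambda_3+\lambda_4$ and $\lambda_7=-|\lambda_7|e^{i\delta}$.
At tree level
\begin{gather}
\lambda_1=\lambda_2=\frac{M_Z^2}{2v^2},\qquad
\lambda_{34}=\lambda^2-\frac{M_Z^2}{2v^2},\qquad
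\lambda_4=\lambda^2-\tfrac12g_2^2,\nonumber\\
\lambda_5=\lambda_6=\lambda^2,\qquad |\lambda_7|=\lambda k,\qquad
\lambda_8=k^2. \label{tree}
\end{gather}
We keep the $\lambda_i$ arbitrary, so that running values may be used. We also
allow a further correction, $V=V_0+V_1$, where $V_1$ is twice differentiable at
the vacuum and depends only on the moduli of the neutral fields and the phase of
$NH_1H_2$. This is the form required by the Peccei--Quinn symmetry, which the
top and stop loops respect. Throughout, masses are the curvatures of $V$ in
canonically normalised fields.

Write $H_1^0=v_1\zeta_1$, $H_2^0=v_2\zeta_2$ and $N=x\zeta_3$. By moving a
combination of $1$, $|\zeta_i|^2$ and $\im(\zeta_1\zeta_2\zeta_3)$ from $V_1$
into $V_0$, we arrange that $V_1$ vanishes and is stationary at $\zeta_i=1$.
Then $V_0$ is stationary there too. Define
\begin{align}
C={}&-\lambda_7x^2v_1v_2,\qquad u=v_1v_2/v,\nonumber\\
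K(t)={}&2\lambda_1v_1^4t_1^2+2\lambda_2v_2^4t_2^2
+4\lambda_{34}v_1^2v_2^2t_1t_2\nonumber\\
&+4x^2t_3(\lambda_5v_1^2t_1+\lambda_6v_2^2t_2)+4\lambda_8x^4t_3^2 .
\end{align}
Measured from its vacuum value, the neutral potential is exactly
\begin{align}
V_0={}&\tfrac14K(|\zeta_i|^2-1)
+2\re\left[C(\zeta_1\zeta_2-\zeta_3^*)(\zeta_3-\zeta_3^{*2})\right]\nonumber\\
&+y\left[|\zeta_1|^2+|\zeta_2|^2+|\zeta_3|^2-1-2\re\zeta_1\zeta_2\zeta_3\right]
+w\left[3|\zeta_3|^2-1-2\re\zeta_3^3\right], \label{exact}
\end{align}
with real $y$ and $w$. To see this, note that the first line has the correct
quartic terms, contains only monomials allowed in Eq.(\ref{V0}), and is
stationary at $\zeta_i=1$. The remainder must consist of soft terms which are
stationary there. The seven real soft parameters then obey five independent
conditions, and the two brackets in the second line span the solutions. Thus $y$
and $w$ carry all the freedom in the soft terms. For $V_1=0$ the charged Higgs
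mass is $m_c^2=y/u^2-\lambda_4v^2$, and $w=\re(\frac13m_5x^3+C)$.

Now put $\zeta_j=\exp(t_j+i\theta_j)$, $\alpha=\theta_1+\theta_2+\theta_3$ and
$\gamma=3\theta_3$. The second-order part of $V$ is
\begin{align}
{\cal Q}={}&K(t)+y\left[L(t)+\alpha^2\right]
+w\left[\gamma^2-3t_3^2\right]\nonumber\\
&+2\re\left[C(t_3-t_1-t_2-i\alpha)(t_3-i\gamma)\right]+{\cal Q}_1(t,\alpha),
\label{Q}\\
L(t)={}&t_1^2+t_2^2+t_3^2-2t_1t_2-2t_1t_3-2t_2t_3,\nonumber
\end{align}
where ${\cal Q}_1$ comes from $V_1$ and does not involve $\gamma$. After the
Goldstone direction is removed, the kinetic terms define the norm
\begin{equation}
G=v_1^2t_1^2+v_2^2t_2^2+x^2t_3^2+u^2(\alpha-\tfrac13\gamma)^2
+\tfrac19x^2\gamma^2 . \label{G}
\end{equation}
The five neutral squared masses are the eigenvalues of ${\cal Q}$ relative to
$G$. The direction $t=(1,1,0)$, $\alpha=\gamma=0$ defines $m_0^2={\cal Q}/v^2$.
For $V_1=0$ it gives
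\begin{equation}
m_0^2=2v^2\left(\lambda_1c_\beta^4+\lambda_2s_\beta^4
+2\lambda_{34}s_\beta^2c_\beta^2\right),
\end{equation}
with $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$. This is the bound in Eq.(14)
of ref.~\cite{EKW}.

We first take CP to be conserved, so that $C$ is real, and let $m_h$ be the
lightest CP-even mass. Suppose that $V_1$ does not depend on the soft terms in
Eq.(\ref{V0}), as is true of the top and stop loops. Then
${\cal Q}_1=K_1(t)+p\alpha^2$ can be absorbed by $y\to y+p$ and
$K\to K+K_1-pL$. The form ${\cal Q}$ splits into scalar and pseudoscalar parts,
\begin{align}
{\cal Q}_S&=K(t)+2Ct_3(t_3-t_1-t_2)+yL(t)-3wt_3^2,\nonumber\\
{\cal Q}_P&=y\alpha^2+w\gamma^2-2C\alpha\gamma .
\end{align}
Choose any $t\ne0$ with $L(t)\le0$. By Heron's formula this means that, up to an
overall sign, the $t_i$ are the squared sides of a possibly degenerate triangle.
Take $\alpha^2=-L(t)$ and $\gamma^2=3t_3^2$, with $C\alpha\gamma\ge0$. Both $y$
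and $w$ then cancel in ${\cal Q}_S+{\cal Q}_P$. Since ${\cal Q}_P\ge0$ at a
minimum, we obtain
\begin{equation}
m_h^2\le \min_{L(t)\le0}\
\frac{K(t)+2Ct_3(t_3-t_1-t_2)-2|Ct_3|\sqrt{-3L(t)}}
{v_1^2t_1^2+v_2^2t_2^2+x^2t_3^2}. \label{tri}
\end{equation}

The right-hand side is exactly the maximum of $m_h^2$ over all soft terms for
which ${\cal Q}_P\ge0$. For $C\ne0$, set $w=C^2/y$ with $y>0$, which ensures
${\cal Q}_P\ge0$. The lowest eigenvalue of ${\cal Q}_S$ is continuous in $y$. It
tends to $-\infty$ as $y\to0$ or $y\to\infty$, as the direction $t=(1,1,1)$
shows, so it has a maximum. At the maximum, the form
\begin{equation}
\partial{\cal Q}_S/\partial y=L(t)+3C^2t_3^2/y^2
\end{equation}
cannot be definite on the lowest eigenspace, since otherwise a small change of
$y$ would raise the eigenvalue. It therefore vanishes for some $t\ne0$ in that
space. For this $t$ we have $L\le0$ and $yL-3wt_3^2=-2|Ct_3|\sqrt{-3L}$, so the
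ratio in Eq.(\ref{tri}) equals $m_h^2$. For $C=0$, set $w=0$ and $y\ge0$. The
argument is the same unless the maximum is at $y=0$. In that case $L$ cannot be
positive definite on the lowest eigenspace, and any $t\ne0$ in it with $L\le0$
gives equality.

Every triangle thus supplies a bound, and Eq.(\ref{old}) is the single case
$t=(1,1,0)$. For $V_1=0$, the ratio along $t=((1+\epsilon)^2,1,\epsilon^2)$ has
non-zero slope at $\epsilon=0$ unless
$\lambda_1v_1^2+\lambda_{34}v_2^2=\lambda_2v_2^2+\lambda_{34}v_1^2$. Apart from
this special relation, Eq.(\ref{tri}) is strictly stronger than Eq.(\ref{old})
at every finite $r$. A useful closed form follows from
$t=(s_\beta^4,c_\beta^4,1)$, which for $V_1=0$ gives
\begin{equation}
m_h^2\le\frac{4\lambda_8x^4
+4x^2u^2(\lambda_5s_\beta^2+\lambda_6c_\beta^2-\lambda_7s_\beta c_\beta)
+2u^4(\lambda_1s_\beta^4+\lambda_2c_\beta^4+2\lambda_{34}s_\beta^2c_\beta^2)}
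{x^2+u^2(s_\beta^6+c_\beta^6)} . \label{closed}
\end{equation}
At tree level with $k=0$, this implies
$m_h\le\max(\lambda v,M_Z)\sin2\beta$ for all $r$, because
$s_\beta^6+c_\beta^6\ge\frac14$. This is an exact counterpart of the estimates
in refs.~\cite{MNZ}.

Eq.(\ref{closed}) is also very insensitive to $\lambda_2$, which receives the
large top quark correction. Take the parameters of Fig.~3 of ref.~\cite{EKW},
namely $r=1$, $\tan\beta=1.7$, $\lambda=0.65$ and $k=0.1$. With tree-level
couplings Eq.(\ref{closed}) gives 106 GeV, while $m_0=108$ GeV. A shift in
$\lambda_2$ which lifts $m_0$ to 125 GeV moves the new bound by less than
0.1 GeV.

We now allow any $\delta$, and let $m$ be the lightest of the five neutral
masses. At a minimum $m^2\ge0$ and ${\cal Q}-m^2G\ge0$. On the plane
$t=(a,a,0)$, $\alpha=0$, Eqs.(\ref{Q}) and (\ref{G}) give
\begin{equation}
{\cal Q}-m^2G=(m_0^2-m^2)v^2a^2-4(\im C)\,a\gamma+\bar w\gamma^2,\qquad
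\bar w=w-\tfrac19m^2(x^2+u^2). \label{plane}
\end{equation}
No soft term can alter the off-diagonal element. Both diagonal elements are
non-negative, and the determinant condition reads
\begin{equation}
(m_0^2-m^2)\,\bar w\ \ge\ |\lambda_7|^2x^4v^2\sin^22\beta\,\sin^2\delta .
\label{det}
\end{equation}

To use this we need an upper limit on $w$. Consider the line
$\zeta_1=\zeta_3=\zeta$, $\zeta_2=1$, with $0\le\zeta\le1$. The terms in
Eq.(\ref{exact}) containing $y$ and $C$ vanish identically on it, so that
\begin{equation}
V\le U(\zeta^2-1)^2-w(\zeta-1)^2(2\zeta+1). \label{line}
\end{equation}
For $V_1=0$ this is an equality, with
\begin{equation}
U=\lambda_8x^4+\lambda_5v_1^2x^2+\tfrac12\lambda_1v_1^4 . \label{U}
\end{equation}
For general $V_1$, we add to $U$ any upper bound on $V_1/(\zeta^2-1)^2$ along
the line.

No addition is needed for the one-loop top and stop potential. Neglecting
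D-terms, the squared stop masses are $M^2\pm R$, where $M$ depends only on
$|H_2^0|$ and
\begin{equation}
R^2=\tfrac14(m_Q^2-m_T^2)^2+h_t^2Y,\qquad
Y=|A_tH_2^0-\lambda N^*H_1^{0*}|^2 .
\end{equation}
The soft masses $m_Q$, $m_T$ and the complex $A_t$ are arbitrary, provided that
the stops are not tachyonic along the line. There $|H_2^0|$ is fixed, so only
the stop term
\[
F(Y)=\frac3{32\pi^2}\sum_\pm(M^2\pm R)^2
\left[\ln\frac{M^2\pm R}{\mu^2}-\frac32\right]
\]
varies, where $\mu$ is the renormalisation scale. Its derivative is
\begin{equation}
F'(Y)=\frac{3h_t^2}{32\pi^2}\int_0^1dz\,\ln\frac{M^4-z^2R^2}{\mu^4}.
\end{equation}
This decreases with $Y$, so $F$ lies below its tangent. Also, $Y$ is a quadratic
polynomial in $\zeta^2$ with leading coefficient $\lambda^2v_1^2x^2$. After the
subtraction which makes $V_1$ stationary, we therefore have
$V_1\le\lambda^2v_1^2x^2F'(Y_{\rm vac})(\zeta^2-1)^2$. For $\mu=M$ we have
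$F'\le0$. Hence Eqs.(\ref{line}) and (\ref{U}) hold as they stand when the
couplings are renormalised at that scale.

Expanding Eq.(\ref{line}) about $\zeta=1$ gives
$m^2(x^2+v_1^2)\le4U-3w$. If the vacuum is the global minimum, then $V\ge0$ at
$\zeta=0$ gives in addition $w\le U$. Since $v_1\ge u$, these two conditions
imply the cases $\eta=\frac34$ and $\eta=1$ of
\begin{equation}
\eta\bar w\le U-\left(1-\tfrac89\eta\right)m^2(x^2+u^2). \label{wbound}
\end{equation}
Both sides are linear in $\eta$. So Eq.(\ref{wbound}) holds with $\eta=\frac34$
at every local minimum, and with any $\eta$ in $[\frac34,1]$ at a global
minimum. Combining it with Eq.(\ref{det}), we find
\begin{equation}
(m_0^2-m^2)\left[U-\left(1-\tfrac89\eta\right)m^2(x^2+u^2)\right]
\ \ge\ \eta|\lambda_7|^2x^4v^2\sin^22\beta\,\sin^2\delta , \label{master}
\end{equation}
with both factors on the left non-negative.

The singlet VEV can now be eliminated as well. Let $U$ be given by
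Eq.(\ref{U}) with $\lambda_8>0$, and define
\begin{equation}
m_\lambda^2=\frac{|\lambda_7|^2}{\lambda_8}v^2\sin^22\beta,\qquad
\hat\lambda=\max\left(\lambda_5,\frac{\lambda_1}{2s_\beta^2}\right).
\end{equation}
Then $U\le\lambda_8x^4+\hat\lambda v_1^2(x^2+u^2)$. If
$(1-\frac89\eta)m^2\ge\hat\lambda v_1^2$, the square bracket in
Eq.(\ref{master}) is at most $\lambda_8x^4$, and the powers of $x$ cancel. We
arrive at
\begin{equation}
\boxed{\ m^2\le\max\left\{m_0^2-\eta\,m_\lambda^2\sin^2\delta,\ \
\frac{9\hat\lambda v^2\cos^2\beta}{9-8\eta}\right\}\ } \label{main}
\end{equation}
for all soft terms and all $x$. At tree level $k$ cancels too, since
$m_\lambda^2=\lambda^2v^2\sin^22\beta$. Every local minimum then satisfies
\begin{equation}
m^2\le\max\left\{M_Z^2\cos^22\beta
+\lambda^2v^2\sin^22\beta\left(1-\tfrac34\sin^2\delta\right),\
3\hat\lambda v^2\cos^2\beta\right\}, \label{local}
\end{equation}
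and every global minimum satisfies
\begin{equation}
m^2\le\max\left\{M_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta\cos^2\delta,\
9\hat\lambda v^2\cos^2\beta\right\}. \label{global}
\end{equation}
At $\delta=\pi/2$ the first entry in Eq.(\ref{global}) is the tree-level bound
of the minimal model. The whole gain due to the singlet has disappeared.

There is a similar limit when the observed boson is not the lightest. Consider
any eigenstate of mass $m_j$ whose overlap with the direction of the doublet
VEVs is $\xi$, so that $\xi$ is its $ZZ$ coupling relative to the standard
model. Evaluate ${\cal Q}$ on the plane of Eq.(\ref{plane}) at $a=1$,
$\gamma=2\eta\im C/U$. The inequality $\eta w\le U$, obtained above, gives
${\cal Q}\le m_0^2v^2-4\eta(\im C)^2/U$. On the other hand, ${\cal Q}$ is at
least $m_j^2$ times the squared projection of this vector on the eigenstate.
Hence
\begin{equation}
m_j\left(|\xi|-\varepsilon\sqrt{1-\xi^2}\right)\le
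\left(m_0^2-\eta\,\frac{\lambda_8x^4}{U}\,m_\lambda^2\sin^2\delta\right)^{1/2},
\end{equation}
where $\varepsilon=2\eta|\im C|\sqrt{x^2+u^2}/(3Uv)$ is of order $v/x$.

We shall next show that the first entry in Eq.(\ref{main}) can be approached
arbitrarily closely. Take $V_1=0$ and
\begin{equation}
y=Dx^2,\qquad w=\omega\lambda_8x^4,\qquad
D=\lambda_5v_1^2+\lambda_6v_2^2-|\lambda_7|v_1v_2\cos\delta , \label{choice}
\end{equation}
with $0<\omega<\frac43$. This $y$ removes the mixing with the singlet scalar, as
in ref.~\cite{EH}. We assume $D>0$, which at tree level is guaranteed by
$k<2\lambda$. Substitute $t_1=a+b_1/x$, $t_2=a$, $\alpha=b_2/x$, $t_3=b_3/x^2$
and $\gamma=b_4/x^2$. As $x\to\infty$, the form ${\cal Q}-zG$ converges to
\begin{equation}
(m_0^2-z)v^2a^2+D(b_1^2+b_2^2)+(4-3\omega)\lambda_8b_3^2+\omega\lambda_8b_4^2
-4|\lambda_7|v_1v_2\sin\delta\ ab_4 . \label{limit}
\end{equation}
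This is positive definite for $z<m_0^2-m_\lambda^2\sin^2\delta/\omega$. For any
such $z$ we have $m^2>z$ at large $x$, where also $m_c^2>0$. Letting
$\omega\to\frac43$ shows that Eq.(\ref{main}) with $\eta=\frac34$ is the least
upper bound over local minima, whenever its first entry is the larger.

For Eq.(\ref{global}) we must also check that there is no deeper minimum. Use
tree-level couplings with $\cos2\beta\ne0$, and fix any $\omega<1$ close enough
to 1 that $\omega m_0^2>m_\lambda^2$. We shall prove that Eq.(\ref{choice})
gives a global minimum if $k$ is small and $x$ is then taken large.

Write $H_i=x\sqrt k\,h_i$, $N=xn$ and $V_0=k^2x^4{\cal V}$, now keeping the
charged components as well. The coefficients of ${\cal V}$ are polynomials in
$1/x^2$, and by Eq.(\ref{exact}) its limit is
\begin{align}
{\cal V}_\infty={}&V_d(h)+(1-\omega)(|n|^2-1)^2+\omega|n-n^{*2}|^2\nonumber\\
&+2\lambda\re\left[e^{i\delta}h_1h_2(n-n^{*2})\right]-\lambda E\cos\delta
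+\frac{\lambda^2}{k}S . \label{Vinf}
\end{align}
Here $V_d$ denotes the quartic terms of Eq.(\ref{V0}) which contain only
doublets. With $\rho=|h_1|^2+|h_2|^2$, the other quantities are
\begin{align}
E={}&|h_1|^2\tan\beta+|h_2|^2\cot\beta-2\re(nh_1h_2),\nonumber\\
S={}&E/(s_\beta c_\beta)+(|n|^2-1)\rho\nonumber\\
={}&(|n||h_2|-|h_1|\tan\beta)^2+(|n||h_1|-|h_2|\cot\beta)^2\nonumber\\
&+2\left[|n||h_1||h_2|-\re(nh_1h_2)\right]/(s_\beta c_\beta)\ \ge\ 0 .
\end{align}
Only the last term of Eq.(\ref{Vinf}) depends on $k$.

Consider first the set $S=0$. If $h=0$, then ${\cal V}_\infty>0$ except at the
three equivalent points $n^3=1$. If $h\ne0$, then $|n|=1$,
$|h_2|=|h_1|\tan\beta$ and $nh_1h_2=s_\beta c_\beta\rho$. In this case $E=0$ and
\begin{equation}
{\cal V}_\infty\ge\frac{m_0^2}{4v^2}\rho^2
-\lambda\sin2\beta\,\rho\,|n-n^{*2}|+\omega|n-n^{*2}|^2>0,
\end{equation}
by our choice of $\omega$.

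Consider next a neighbourhood of $h=0$, $n=1$, for any $k<2\lambda$. The singlet
and one combination of the doublets have a positive definite Hessian there. By
the implicit function theorem they can be eliminated by minimisation. What
remains is an analytic function $f$ of $1/x^2$ and of the squared norm $\rho_0$
of the other doublet. At $x=\infty$ the leading terms of Eq.(\ref{Vinf}) are
\[
\frac{m_0^2}{4v^2}\rho_0^2+(4-3\omega)t_3^2+\omega\gamma^2
-\lambda\sin2\beta\sin\delta\ \rho_0\gamma ,
\]
while the massive doublet contributes only at order $\rho_0^3$. Thus
\begin{equation}
f=\frac{\rho_0^2}{4v^2}\left(m_0^2-\frac{m_\lambda^2\sin^2\delta}{\omega}\right)
+O(\rho_0^3).
\end{equation}
So the three points are strict local minima of ${\cal V}_\infty$. Moreover, $f$
is strictly convex on a fixed interval of $\rho_0$ for all large $x$.

Now fix some $k_0<2\lambda$. The quartic part of the potential is positive
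definite, so the set where ${\cal V}_\infty\le0$ for $k=k_0$ is compact. It
remains compact when the three isolated points are removed, and then $S>0$ on
it. Lowering $k$ never decreases ${\cal V}_\infty$, and for small enough $k$ it
makes ${\cal V}_\infty$ positive on this set. For such a $k$, the three points
are the only global minima of ${\cal V}_\infty$.

The global minima of ${\cal V}$ must therefore approach these points as
$x\to\infty$. Near each point, the convexity of $f$ allows only one minimum up
to gauge transformations, and any stationary point with $\rho_0>0$ is that
minimum. The electroweak vacuum, with $\rho_0=v^2/(kx^2)$, is such a point, so
it is the global minimum. Using Eq.(\ref{limit}) and letting $\omega\to1$, we
conclude that Eq.(\ref{global}) is the least upper bound over $k$, $x$ and the
soft terms, whenever its first entry is the larger.

To illustrate the size of the effect, take $\lambda=0.65$ and $\tan\beta=2$, and
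suppose that radiative corrections bring $m_0$ to 135 GeV. With tree-level
values for the other quantities, $m_\lambda^2=8187\ {\rm GeV}^2$ and
$\hat\lambda v_1^2=2558\ {\rm GeV}^2$. At $\delta=\pi/2$, Eq.(\ref{main}) lowers
the limit from 135 GeV to 110 GeV for any local minimum, and to 106 GeV for a
global one, using $\eta=0.86$. Conversely, $m\ge125$ GeV requires
$|\sin\delta|<0.66$, or $|\sin\delta|<0.59$ in a global minimum, using
$\eta=0.94$. These limits on the phase do not weaken as the other Higgs bosons
become heavy.\footnote{The numbers in this letter are direct substitutions into
the formulae, and are meant as illustrations. The RG equations of
ref.~\cite{EKW} give $d\lambda_8/d\ln\mu\simeq\lambda^4/4\pi^2$ at small $k$.
Unless $k^2$ is well above this value, about $0.005$ here, the corrected
$\lambda_8$ should be used in Eqs.(\ref{closed}) and (\ref{main}).}

To summarise, the standard NMSSM bound can be replaced by two stronger ones. In
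the CP-conserving model, Eq.(\ref{tri}) is the exact maximum of $m_h^2$ at each
singlet VEV, subject to the stability of the pseudoscalar directions. Conditions
on the charged Higgs mass or on deeper minima may lower it further. In the
CP-violating model, Eq.(\ref{main}) subtracts a term which survives for
arbitrarily heavy singlets. Its coefficients are optimal, although we have not
determined the best bound in the low $\tan\beta$ region where the second entry
dominates. Our analysis omits momentum-dependent corrections, and those
Peccei--Quinn violating loops which cannot be absorbed in the $\lambda_i$. It
does not lower the maximum over all $r$ at $\delta=0$, the quantity computed in
ref.~\cite{EH}. Indeed Eq.(\ref{limit}) shows that for the potential of
ref.~\cite{EKW}, with $\lambda_8$ and $D$ positive, this maximum cannot be
lowered.

\end{document}
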